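# Large deviations for Fleming–Viot processes with arbitrary mutation, recombination and selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full sample path large deviation principle (LDP), with an explicit good rate function, for the Fleming–Viot process as the sampling rate tends to zero. The type space is any compact metric space, the mutation operator is any Feller generator, and the initial measure is arbitrary. Recombination and continuous frequency-dependent selection are allowed. When the deterministic dynamics has a globally attracting equilibrium, in a sense made precise below, we also obtain the LDP for stationary distributions, without reversibility. The main step is an approximation theorem for paths of finite energy, proved with a feedback control and a differential inequality for the Hellinger distance.

## 1. Introduction

### 1.1 The model

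Let $E$ be a compact metric space and $\mathcal P$ the space of probability measures on $E$, with the weak topology. Write $\|\cdot\|$ for the total variation norm and $d$ for the bounded Lipschitz metric, so that $d(m,m')\le\|m-m'\|$. The model has three ingredients.

* **Mutation:** the generator $A$ of a conservative Feller semigroup $(P_t)$ on $C(E)$.
* **Recombination:** a rate $\alpha\ge0$ and a continuous map $Q:E^2\to\mathcal P$. For a finite measure $m$, put $R(m)=\iint Q(x,y)\,m(dx)m(dy)$.
* **Selection:** a continuous map $\sigma:\mathcal P\to C(E)$, normalized by $\langle m,\sigma(m)\rangle=0$. This includes diploid selection with a continuous fitness function. Put $\|\sigma\|_\infty=\sup_m\|\sigma(m)\|_\infty$.

For $f\in D(A)$ let $B_f(m)=\langle m,Af\rangle+\alpha\langle R(m)-m,f\rangle$. A *Fleming–Viot process with sampling rate $\gamma$* is a continuous $\mathcal P$-valued process $X=X^\gamma$ such that, for every $f\in D(A)$,
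$$M_t(f)=\langle X_t-X_0,f\rangle-\int_0^t\big[B_f(X_s)+\langle X_s,\sigma(X_s)f\rangle\big]ds$$
is a martingale with quadratic variation $\gamma\int_0^t\operatorname{Var}_{X_s}(f)\,ds$; see [5]. Our results hold for every solution of this martingale problem. All LDPs concern $\gamma\log\mathbb P$ as $\gamma\to0$.

### 1.2 Previous results

Dawson and Feng [2] studied $E=[0,1]$, $\alpha=0$ and parent-independent mutation, $Af=\frac\theta2(\langle\nu_0,f\rangle-f)$. They treated non-degenerate initial measures, and with selection they obtained a weak LDP for paths. In [3] they passed to the weak topology, relaxed the initial condition, and obtained the full LDP with selection. Feng and Xiong [7] treated initial points on the boundary and identified the quasi-potential. All three papers assume parent-independent mutation, under which the neutral process projects to finite-dimensional diffusions.

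Two results go beyond that mutation operator. Xiang and Zhang [12] treat the small-time regime, in which mutation vanishes together with $\gamma$. Fatheddin and Xiong [6] treat Brownian mutation on $\mathbb R$, without selection or recombination. Their method uses a one-dimensional stochastic PDE for the distribution function, assumes a Hölder initial distribution function, and works on a quotient of path space.

For super-Brownian motion, Fleischmann, Gärtner and Kaj [8] obtained the explicit rate function under an unproved blow-up condition, which Xiang [11] removed. That work uses the branching property, which Fleming–Viot processes lack.

The equilibrium LDPs of [2, 3] use the explicit reversible law. Reversibility essentially forces parent-independent mutation [9].

### 1.3 New results

Fix $T>0$ and let $\Omega=C([0,T],\mathcal P)$, with the uniform metric. For $\mu\in\Omega$ write $L^2(\mu)=L^2([0,T]\times E,\,dt\,\mu_t(dx))$. We say that $\mu$ has *finite energy* if there is $g\in L^2(\mu)$ with
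$$\langle\mu_t-\mu_0,f\rangle=\int_0^t\big[B_f(\mu_s)+\langle\mu_s,g_sf\rangle\big]ds\qquad(f\in D(A),\ t\le T).\tag{1}$$
This *control* $g$ is unique in $L^2(\mu)$, and $f=1$ gives $\langle\mu_t,g_t\rangle=0$ for a.e. $t$. Define the energy and the cost by
$$\mathcal E(\mu)=\frac12\int_0^T\langle\mu_t,g_t^2\rangle\,dt,\qquad J(\mu)=\frac12\int_0^T\big\langle\mu_t,(g_t-\sigma(\mu_t))^2\big\rangle\,dt .$$
For all other paths put $\mathcal E=J=\infty$. Let $\lambda^\nu$ be the solution of (1) with $g=0$ and initial value $\nu$, and set
$$\mathcal A_\nu=\{\mu\in\Omega:\ \mu_0=\nu,\ \operatorname{supp}\mu_t\subset\operatorname{supp}\lambda^\nu_t\text{ for all }t\}.$$
When $\alpha=0$, we simply have $\lambda_t^\nu=\nu P_t$.

**Theorem 1.** *Let $\nu\in\mathcal P$ and $X^\gamma_0=\nu$. Then $(X^\gamma)$ satisfies the LDP in $\Omega$ with the good rate function*
$$I_\nu(\mu)=\begin{cases}J(\mu),&\mu\in\mathcal A_\nu,\\ \infty,&\text{otherwise.}\end{cases}$$
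*The lower bound holds whenever $X_0^\gamma\to\nu$ in probability. If $\operatorname{supp}\lambda^\nu_t=E$ for all $t>0$, the full LDP holds for all deterministic initial values $\nu_\gamma\to\nu$.*

The lower bound rests on the following deterministic result.

**Theorem 2.** *If $I_\nu(\mu)<\infty$, there are solutions $\rho^j$ of (1), starting at $\nu$ and with controls in $C([0,T]\times E)$, such that $\rho^j\to\mu$ and $J(\rho^j)\to J(\mu)$.*

We use subscripts on $J$ for other time intervals. An *orbit* is a path on $[0,\infty)$ of zero cost, that is, a solution of the infinite-population equation. Let $\mathcal P_\pi$ be the set of probability measures carried by $\operatorname{supp}\pi$.

**Theorem 3.** *Let $X^\gamma$ be stationary, with one-time law $\Pi_\gamma$. Suppose that $\pi\in\mathcal P$ satisfies one of the following conditions, where the suprema run over all orbits.*

* (a) *$\alpha=0$, $\sigma=0$, and $\nu P_t\to\pi$ as $t\to\infty$ for every $\nu$.*
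* (b) *$\alpha=0$, $\operatorname{supp}\pi=E$, and $\sup_\rho d(\rho_t,\pi)\to0$.*
* (c) *$\operatorname{supp}\pi=E$ and $\sup_\rho\|\rho_t-\pi\|\to0$.*

*Then $(\Pi_\gamma)$ satisfies the LDP in $\mathcal P$ with the good rate function*
$$V(m)=\inf\big\{J_{(-\infty,0]}(\mu):\ \mu\in C((-\infty,0],\mathcal P_\pi),\ \mu_0=m\big\}.$$

Theorem 1 contains the weak-topology path LDPs for parent-independent mutation and continuous fitness. To my knowledge it is the first for a general mutation operator, and the first for the measure-valued process with recombination. It needs no ellipticity, irreducibility or transition density. By one-point compactification it covers Brownian and Lévy mutation on $\mathbb R^n$ in every dimension, from any initial measure.

Theorem 3(a) covers every irreducible finite mutation matrix, and Brownian mutation on any compact connected manifold. For an example of (c), take the neutral two-locus model: $E=E_1\times E_2$, $P_t=P^1_t\otimes P^2_t$ and $Q(x,y)=\delta_{(x_1,y_2)}$. Its orbits are
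$$\rho_t=e^{-\alpha t}\nu P_t+(1-e^{-\alpha t})\,\nu^1P^1_t\otimes\nu^2P^2_t,$$
where $\nu^1,\nu^2$ are the marginals of $\nu$. So (c) holds if both $P^i$ are uniformly ergodic in total variation, with fully supported invariant laws. We do not treat stationary laws in the presence of several attractors.

### 1.4 The difficulty

Let $\chi(s)=3s^2-2s^3$. Then $\chi(0)=0$, $\chi(1)=1$ and
$$\frac{\chi'(s)^2}{\chi(s)(1-\chi(s))}=\frac{36}{(3-2s)(1+2s)}\le12\qquad(0<s<1).\tag{2}$$
If $\alpha=0$ and $\sigma=0$, the path $\mu_t=(1-\chi(t/T))\,\nu P_t+\chi(t/T)\,\delta_xP_t$ therefore has cost at most $6/T$, for every $x$. Thus a path of finite cost can create mass where there was none.

In particular, finite cost does not imply the support condition in $\mathcal A_\nu$. The example also shows that $\mathbb R^n$ must be compactified for the rate function to be good. Finally, Theorem 2 cannot be proved by truncating $g$: if $A=0$ and $\nu\{x\}=0$, every truncation of this control leaves $\nu$ unchanged.

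Instead we steer a path $\rho$ towards $\mu$ with a truncation of the feedback control $g\sqrt{d\mu/d\rho}$. This never increases the energy, and it is adapted to the Hellinger distance. The relevance of Hellinger geometry to these processes goes back to Schied [10]. The probabilistic part follows the standard exponential martingale scheme, as in [4], with Dawson's Girsanov transformation [1].

## 2. The controlled equation

All time-dependent measures are Borel kernels, and their densities are chosen jointly Borel. Let $\rho\in\Omega$ and $\int_0^T\|m_t\|dt<\infty$. We write $\dot\rho=A^*\rho+m$ if
$$\langle\rho_t-\rho_0,f\rangle=\int_0^t(\langle\rho_s,Af\rangle+\langle m_s,f\rangle)\,ds\qquad(f\in D(A)).$$
For any $\theta\in L^1[0,T]$, this is equivalent to Duhamel's formula
$$\rho_t=e^{-\int_s^t\theta}\rho_sP_{t-s}+\int_s^te^{-\int_r^t\theta}(m_r+\theta_r\rho_r)P_{t-r}\,dr\qquad(s\le t),\tag{3}$$
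and it suffices to have (3) for $s=0$. This is an identity of measures, so it can be evaluated on Borel sets.

A *source* is a pair $(\varepsilon,\eta)$, where $\varepsilon\in[0,1]$ and $(\eta_t)$ is a probability kernel. Consider
$$\dot\rho=A^*\rho+\alpha(R(\rho)-\rho)+\varepsilon(\eta-\rho)+(u-\langle\rho,u\rangle)\rho,\tag{4}$$
and put $\mathcal E(\rho,u)=\frac12\int_0^T\operatorname{Var}_{\rho_t}(u_t)\,dt$. If $\varepsilon=0$, this equals $\mathcal E(\rho)$.

**Lemma 1.** *Equation (4) has a unique solution for each initial value, source and bounded Borel control $u$. The same holds if the last term is replaced by $G_t(\rho_t)-G_t(\rho_t)(E)\rho_t$, where $G$ maps probability kernels to signed kernels and, for some $n$,*
$$|G_t(m)|\le nm,\qquad\|G_t(m)-G_t(m')\|\le n\|m-m'\|\qquad(m,m'\in\mathcal P).$$

*Proof.* The first statement is the case $G_t(m)=u_tm$. Use (3) with $s=0$ and $\theta=\alpha+\varepsilon+2n$. The measure under the integral is
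$$\alpha R(\rho)+\varepsilon\eta+G(\rho)+(2n-G(\rho)(E))\rho .$$
It is nonnegative, has mass $\theta$, and is Lipschitz in $\rho$ for $\|\cdot\|$. So the right side of (3) maps $\Omega$ to itself, and Picard iteration gives existence and uniqueness. ∎

**Lemma 2.**

1. *Solutions of (4) with $\mathcal E(\rho,u)\le C$ form a relatively compact subset of $\Omega$.*
2. *Let $\rho$ solve (4) with bounded $u$. There are continuous controls $u^j$ whose solutions, with the same source and initial value, satisfy $\rho^j\to\rho$ and $\mathcal E(\rho^j,u^j)\to\mathcal E(\rho,u)$.*
3. *Fix $\varepsilon$, the initial value and a continuous $u$. If $\eta^j_t\to\eta_t$ weakly for every $t$, then the solutions and their energies converge.*

*Proof.* (1) By Cauchy–Schwarz, $|\langle\rho_t-\rho_s,f\rangle|\le C_f|t-s|^{1/2}$ for $f\in D(A)$. Since $D(A)$ is dense and $\mathcal P$ is compact, Arzelà–Ascoli applies.

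(2) Choose continuous $u^j\to u$ in $L^2(\rho)$ with $\|u^j\|_\infty\le\|u\|_\infty$. Formula (3) gives
$$\|\rho^j_t-\rho_t\|\le\int_0^t\big[C\|\rho^j_s-\rho_s\|+2\langle\rho_s,|u^j_s-u_s|\rangle\big]ds .$$
Hence $\sup_t\|\rho^j_t-\rho_t\|\to0$, and the energies converge as well.

(3) By part 1 the solutions are relatively compact. Every limit solves (4) with source $(\varepsilon,\eta)$, so Lemma 1 identifies it. The functional $\mathcal E(\cdot,u)$ is continuous. ∎

Let $\mathcal D$ be the span of the functions $\xi(t)f(x)$ with $\xi\in C^1[0,T]$ and $f\in D(A)$. It is dense in $C([0,T]\times E)$. For $\varphi\in\mathcal D$ define the following continuous functions of $\mu\in\Omega$:
$$\ell_\mu(\varphi)=\langle\mu_T,\varphi_T\rangle-\langle\mu_0,\varphi_0\rangle-\int_0^T\big[\langle\mu_t,\partial_t\varphi_t\rangle+B_{\varphi_t}(\mu_t)\big]dt,$$
$$\Lambda_\varphi(\mu)=\ell_\mu(\varphi)-\int_0^T\big[\langle\mu_t,\sigma(\mu_t)\varphi_t\rangle+\tfrac12\operatorname{Var}_{\mu_t}(\varphi_t)\big]dt .$$

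**Lemma 3.** *We have $J=\sup_{\varphi\in\mathcal D}\Lambda_\varphi$, and the same formula with $\sigma=0$ gives $\mathcal E$. Both $J$ and $\mathcal E$ have compact sublevel sets. Moreover, $J-\mathcal E$ is continuous on each sublevel set of $\mathcal E$.*

*Proof.* The functions $\bar\varphi_t=\varphi_t-\langle\mu_t,\varphi_t\rangle$ are dense in the subspace $L^2_0(\mu)$ of functions centered at almost every time. If (1) holds, then $\ell_\mu(\varphi)=\int\langle\mu_t,g_t\varphi_t\rangle dt$, and completing the square gives the formula.

Conversely, suppose the supremum is $c<\infty$. Scaling $\varphi$ gives
$$\Big|\ell_\mu(\varphi)-\int_0^T\langle\mu_t,\sigma(\mu_t)\varphi_t\rangle dt\Big|\le\sqrt{2c}\,\|\bar\varphi\|_{L^2(\mu)}.$$
By the Riesz theorem this functional is represented by some $h\in L_0^2(\mu)$. Taking $\varphi=\xi f$ gives (1) with $g=h+\sigma(\mu)$.

Thus $J$ and $\mathcal E$ are lower semicontinuous. Compactness follows from Lemma 2(1) and the bound $|\sqrt J-\sqrt{\mathcal E}|\le\|\sigma\|_\infty\sqrt{T/2}$ on paths of finite energy.

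Finally,
$$(J-\mathcal E)(\mu)=\int_0^T\big\langle\mu_t,\tfrac12\sigma(\mu_t)^2-g_t\sigma(\mu_t)\big\rangle dt.$$
Let $\mu^j\to\mu$ with bounded energies. The signed measures $g^j_t\mu^j_t\,dt$ have bounded total variation. They converge weakly to $g_t\mu_t\,dt$, because $\ell_{\mu^j}(\varphi)\to\ell_\mu(\varphi)$ on $\mathcal D$. Also $\sigma(\mu^j_t)(x)\to\sigma(\mu_t)(x)$ uniformly in $(t,x)$. This proves the last claim. ∎

**Lemma 4.** *Let $(w_t)$ be a kernel of finite measures with $w_0=\nu$. Suppose that for some $c>0$,*
$$w_t\ge c\Big[w_sP_{t-s}+\alpha\int_s^tR(w_r)P_{t-r}\,dr\Big]\qquad(s\le t).\tag{5}$$
*Let $\zeta$ solve (4) from $\nu$, with a bounded control $u$ and with $\varepsilon\eta_t\ll w_t$ for all $t$. Then $\zeta_t\ll w_t$ for all $t$.*

By (3), $\lambda^\nu$ satisfies (5) with $c=e^{-\alpha T}$.

*Proof.* Let $z(t)$ be the mass of the part of $\zeta_t$ singular to $w_t$. Fix $t$, choose a $w_t$-null set $Z$ with $\zeta_t(Z)=z(t)$, and put $\phi_s=P_{t-s}1_Z$. By (5), $\langle w_s,\phi_s\rangle=0$ for all $s\le t$, and $\alpha\langle R(w_s),\phi_s\rangle=0$ for a.e. $s\le t$. Hence $\langle\nu,\phi_0\rangle=0$ and, for a.e. $s$,
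$$\varepsilon\langle\eta_s,\phi_s\rangle=0,\qquad\langle\zeta_s,\phi_s\rangle\le z(s),\qquad\alpha\langle R(\zeta_s),\phi_s\rangle\le2\alpha z(s).$$
Now (3) gives $z(t)\le(2\alpha+2\|u\|_\infty)\int_0^tz(s)\,ds$, so $z=0$. ∎

## 3. Tracking a path in Hellinger distance

For finite measures $m=p\kappa$ and $m'=q\kappa$, let
$$H(m,m')=\int(\sqrt p-\sqrt q)^2d\kappa .$$
We use the standard facts that $H$ is independent of $\kappa$, is jointly subadditive and homogeneous of degree one, does not increase under Markov kernels, and is at most $\|m-m'\|$. For probability measures we also have $\|m-m'\|\le2\sqrt H$ and
$$\int(\sqrt p-\sqrt q)\sqrt p\,d\kappa=\frac H2=-\int(\sqrt p-\sqrt q)\sqrt q\,d\kappa,\tag{6}$$
$$H(R(m),R(m'))\le H(m\otimes m,m'\otimes m')=2-2(1-H/2)^2\le2H,\tag{7}$$
where $H=H(m,m')$.

The next lemma is an inequality of Kato type. It requires no regularity of the densities.

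**Lemma 5.** *Let $\rho,\mu\in\Omega$ satisfy*
$$\dot\rho=A^*\rho+U\rho+a,\qquad\dot\mu=A^*\mu+U'\mu+b,$$
*where $U\in L^2(\rho)$, $U'\in L^2(\mu)$, and $a,b$ are nonnegative kernels of bounded mass. Write $\rho_t=p_t\kappa_t$, $\mu_t=q_t\kappa_t$ and $H_t=H(\rho_t,\mu_t)$. Then for $s\le t$,*
$$H_t-H_s\le\int_s^t\Big[H(a_r,b_r)+\int(\sqrt p-\sqrt q)(U\sqrt p-U'\sqrt q)\,d\kappa_r\Big]dr .$$

*Proof.* We may take $s=0$ and $\kappa=\rho+\mu+a+b$. Write $\hat a,\hat b$ for the densities of $a,b$. For $j\ge1$ and $(x,y)\in\mathbb R^2$, let
$$F_j(x,y)=\max_{1/j\le z\le j}\big[(1-z)x+(1-1/z)y\big].$$
This function is sublinear and Lipschitz. On $[0,\infty)^2$ it increases to $(\sqrt x-\sqrt y)^2$ as $j\to\infty$.

For signed measures, let $D_j(m,m')$ be the integral of $F_j$ of their densities against any dominating measure. Equivalently,
$$D_j(m,m')=\sup\big(\langle m,f\rangle+\langle m',f'\rangle\big),$$
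where $(f,f')$ runs over Borel maps into the convex hull of $\{(1-z,1-1/z):1/j\le z\le j\}$. This formula shows that $D_j$ is subadditive, also over integrals, and does not increase under Markov kernels.

Put $m=U\rho+a$, $m'=U'\mu+b$ and $y(t)=D_j(\rho_t,\mu_t)$. Formula (3), with $\theta$ equal to a constant $N>0$, yields
$$y(t)\le e^{-Nt}y(0)+\int_0^te^{-N(t-r)}\big[Ny(r)+\Delta_N(r)\big]dr,$$
where
$$\Delta_N(r)=N\big[D_j(\rho_r+m_r/N,\ \mu_r+m'_r/N)-D_j(\rho_r,\mu_r)\big].$$
The function $y(0)+\int_0^t\Delta_N$ satisfies this relation with equality. By Gronwall's lemma, $y(t)\le y(0)+\int_0^t\Delta_N$.

Let $N\to\infty$. By dominated convergence, $\int_0^t\Delta_N$ tends to the integral of the directional derivative of $F_j$ at $(p,q)$ in the direction $(Up+\hat a,\,U'q+\hat b)$. That derivative is at most
$$F_j(\hat a,\hat b)+(1-z_j)Up+(1-1/z_j)U'q,$$
where $z_j$ is $\sqrt{q/p}$ truncated to $[1/j,j]$. Indeed, $z_j$ is the unique maximizer defining $F_j(p,q)$ if $(p,q)\ne(0,0)$. If $p=q=0$, the derivative equals $F_j(\hat a,\hat b)$, and we set $z_j=1$.

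Finally let $j\to\infty$. Both $z_jp$ and $q/z_j$ tend to $\sqrt{pq}$, and they are bounded by $p+\sqrt{pq}$ and $q+\sqrt{pq}$ respectively. Since $|U|\sqrt{pq}$ and $|U'|\sqrt{pq}$ are integrable by Cauchy–Schwarz, dominated convergence finishes the proof. ∎

In the next proposition, the function $k$ is needed only for Theorem 3(c). Theorems 1 and 2 use $k=0$.

**Proposition 6.** *Let $\mu$ solve (4) with source $(\varepsilon,\eta)$ and control $g\in L^2(\mu)$, where $\langle\mu_t,g_t\rangle=0$. Put*
$$|g|_t=\langle\mu_t,g_t^2\rangle^{1/2},\qquad C=\exp\Big(\alpha T+\tfrac12\int_0^T|g|_t\,dt\Big).$$
*Let $\nu\in\mathcal P$, let $k:[0,T]\to[0,\infty)$ be bounded and Borel, and let $(\varepsilon',\eta')$ be a source. Assume one of the following:*

* (i) *$\varepsilon'>0$ and $\eta'=\mu$;*
* (ii) *$\varepsilon'=0$, $\nu=\mu_0$, $g$ is bounded, and $\eta_t\ll\lambda^\nu_t$ for all $t$.*

*Then for each $\delta>0$ there is a bounded control $u$ whose solution $\rho$, from $\nu$ and with source $(\varepsilon',\eta')$, satisfies*
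$$H_t:=H(\rho_t,\mu_t)\le C\Big[H_0\,e^{-\frac12\int_0^tk}+T(\varepsilon+\varepsilon')+\delta\Big]\quad\text{for all }t,\tag{8}$$
$$\operatorname{Var}_{\rho_t}(u_t)^{1/2}\le|g|_t+k_t\sqrt{H_t}\quad\text{for a.e. }t.\tag{9}$$

*Proof.* **Step 1: the feedback.** Fix $L>0$ with $\int_0^T|g|_t^2dt\le2L\delta$, and let $v=g+k$. Write $[x]_a^b$ for the truncation of $x$ to $[a,b]$. For integers $n\ge\max(L,\sup k)$ define
$$G^n_t(m)=\big[v_t\sqrt{pq}\,\big]_{-Lp}^{\,np}\ \kappa,\qquad\text{where }m=p\kappa,\ \mu_t=q\kappa .$$
By homogeneity this does not depend on $\kappa$. For fixed $v$ and $q$, the truncated expression is $n$-Lipschitz in $p\ge0$. So Lemma 1 gives a solution $\rho^n$ from $\nu$, with source $(\varepsilon',\eta')$ and feedback $G^n$.

From now on use $\kappa_t=\mu_t+\sum_n2^{-n}\rho^n_t$, and write $\rho^n=p^n\kappa$. Then $\rho^n$ solves (4) with a Borel control $u^n\in[-L,n]$ such that
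$$u^n\sqrt{p^n}=\big[v\sqrt q\,\big]_{-L\sqrt{p^n}}^{\,n\sqrt{p^n}}.\tag{10}$$
The truncation interval contains $k\sqrt{p^n}$. Therefore
$$|u^n-k|\sqrt{p^n}\le\big|g\sqrt q+k(\sqrt q-\sqrt{p^n})\big|,$$
which gives (9) for every $n$. By (10) and Cauchy–Schwarz, $\bar u^n_t=\langle\rho^n_t,u^n_t\rangle$ satisfies
$$-|g|_t\le\bar u^n_t\le|g|_t+k_t.\tag{11}$$

**Step 2: a lower bound independent of $n$.** Apply (3) with $\theta_t=\alpha+\varepsilon'+L+|g|_t+k_t$. By (11) and $u^n\ge-L$,
$$\rho^n_t\ge c\Big[\rho^n_sP_{t-s}+\int_s^t\big(\alpha R(\rho^n_r)+\varepsilon'\eta'_r\big)P_{t-r}\,dr\Big],\qquad c=e^{-\int_0^T\theta}>0 .$$
Let $\underline p=\inf_np^n$ and $w=\underline p\,\kappa$. Since $R$ is monotone and $c$ does not depend on $n$, the kernel $w$ satisfies the same inequality. We claim that
$$\mu_t\ll w_t\qquad(t>0).\tag{12}$$

In case (i), $w_t(Z)=0$ implies $\mu_rP_{t-r}(Z)=0$ for a.e. $r<t$. By (3), $\|\mu_t-\mu_rP_{t-r}\|\to0$ as $r\uparrow t$. Hence $\mu_t(Z)=0$.

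In case (ii), Lemma 4 with $\zeta=\lambda^\nu$ gives $\lambda^\nu_t\ll w_t$, and hence $\eta_t\ll w_t$. Lemma 4 with $\zeta=\mu$ then gives (12).

**Step 3: the error.** Let $e^n=(\sqrt{p^n}-\sqrt q)(u^n\sqrt{p^n}-v\sqrt q)$. It vanishes where (10) involves no truncation.

Where $v\sqrt q<-L\sqrt{p^n}$, we have $|v|\le|g|$ and
$$e^n\le\sqrt{p^n}\big(|v|\sqrt q-L\sqrt{p^n}\big)\le\frac{g^2q}{4L}.$$
Where $v\sqrt q>n\sqrt{p^n}$, we have $e^n=(\sqrt q-\sqrt{p^n})(v\sqrt q-n\sqrt{p^n})\le vq$. Thus
$$(e^n)^+\le\frac{g^2q}{4L}+|v|\,q\,1\big\{|v|\sqrt q>n\,\underline p^{1/2}\big\}.$$
By (12), $\underline p>0$ almost everywhere for $dt\,\mu_t$. So the integral of the last term tends to zero by dominated convergence. Fix $n$ so that $e_t=\int(e^n_t)^+d\kappa_t$ satisfies $\int_0^Te_t\,dt\le\delta$, and drop the index $n$ from $\rho,u,\bar u$.

Apply Lemma 5 with
$$U=u-\bar u-\alpha-\varepsilon',\quad U'=v-k-\alpha-\varepsilon,\quad a=\alpha R(\rho)+\varepsilon'\eta',\quad b=\alpha R(\mu)+\varepsilon\eta.$$
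By subadditivity and (7), $H(a_t,b_t)\le2\alpha H_t+\varepsilon+\varepsilon'$. By (6), the other term in Lemma 5 is at most
$$e_t-\tfrac12(\bar u_t+k_t+2\alpha+\varepsilon+\varepsilon')H_t.$$
Using (11), we obtain for all $s\le t$
$$H_t-H_s\le\int_s^t\Big[\big(\alpha+\tfrac12|g|_r-\tfrac12k_r\big)H_r+\varepsilon+\varepsilon'+e_r\Big]dr .$$
Since this holds on every subinterval, $H$ has bounded variation and we may multiply by the integrating factor, whatever the sign of the coefficient. This gives (8). ∎

## 4. Proof of Theorem 2

Let $\mu\in\mathcal A_\nu$ have finite energy, write $\lambda=\lambda^\nu$, and fix $\varepsilon\in(0,1]$. All paths below start at $\nu$. The constant $C'$ depends only on $\alpha$, $T$ and $\mathcal E(\mu)$.

*Add a small source.* Apply Proposition 6(i) to $\mu$, with $k=0$, $\delta=\varepsilon$ and the new source $(\varepsilon,\mu)$. We obtain a solution of (4) with this source and a bounded control. It lies within $C'\sqrt\varepsilon$ of $\mu$ and has energy at most $\mathcal E(\mu)$.

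*Make the source absolutely continuous.* With $B(x,r)$ denoting an open ball in $E$, define
$$\eta^j_t(dy)=\int\mu_t(dx)\,\frac{1_{B(x,1/j)}(y)\,\lambda_t(dy)}{\lambda_t(B(x,1/j))}.$$
This is well defined because $\operatorname{supp}\mu_t\subset\operatorname{supp}\lambda_t$. For every $t$ we have $\eta^j_t\ll\lambda_t$ and $\eta^j_t\to\mu_t$ weakly.

First make the control continuous by Lemma 2(2). Then, with that control fixed, replace the source by $(\varepsilon,\eta^j)$ for large $j$, using Lemma 2(3). This produces a solution $\zeta$ within $C'\sqrt\varepsilon+\varepsilon$ of $\mu$, with energy at most $\mathcal E(\mu)+\varepsilon$.

*Remove the source.* Center the control of $\zeta$ and apply Proposition 6(ii) to $\zeta$, with $k=0$ and $\delta=\varepsilon$. The constant in (8) is bounded in terms of $\alpha$, $T$ and the energy. It does not depend on $j$ or on the supremum of the control. We obtain a solution with no source and a bounded control, within $C'\sqrt\varepsilon$ of $\zeta$, and with energy at most $\mathcal E(\mu)+\varepsilon$.

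By Lemma 2(2), we can make this control continuous at an arbitrarily small further error. Centering preserves continuity.

Letting $\varepsilon\to0$ gives solutions $\rho^j\to\mu$ of (1) with continuous controls and $\limsup\mathcal E(\rho^j)\le\mathcal E(\mu)$. By Lemma 3, $\mathcal E(\rho^j)\to\mathcal E(\mu)$, and then $J(\rho^j)\to J(\mu)$. ∎

## 5. Proof of Theorem 1

**Exponential tightness.** For nonzero $f\in D(A)$, the drift of $\langle X,f\rangle$ is bounded. The exponential martingale inequality, applied on a grid of mesh $\tau$, gives
$$\mathbb P\Big(\sup_{|t-s|\le\tau}|M_t(f)-M_s(f)|>r\Big)\le2\lceil T/\tau\rceil\exp\Big(-\frac{r^2}{18\gamma\tau\|f\|_\infty^2}\Big).$$
Let $(f_i)\subset D(A)\setminus\{0\}$ be dense in $C(E)$, and let $K>0$. For $f=f_i$ and $r=1/j$, choose $\tau=\tau_{ij}$ so that the bound is at most $2^{-i-j}e^{-K/\gamma}$ for all $\gamma\le1$. By Arzelà–Ascoli, $X$ lies in a fixed compact set with probability at least $1-e^{-K/\gamma}$.

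**An upper bound for arbitrary initial laws.** For $\varphi\in\mathcal D$, the variable $\exp(\Lambda_\varphi(X)/\gamma)$ is the terminal value of an exponential martingale and has mean one. Hence
$$\mathbb P(X\in O)\le\exp\big(-\inf\nolimits_O\Lambda_\varphi/\gamma\big)$$
for every open set $O$. Each $\Lambda_\varphi$ is continuous and $J=\sup_\varphi\Lambda_\varphi$, so a finite covering gives the upper bound with rate $J$ on compact sets. By exponential tightness,
$$\limsup_{\gamma\to0}\gamma\log\mathbb P(X^\gamma\in F)\le-\inf_FJ\qquad\text{for all closed }F\subset\Omega,\tag{13}$$
whatever the initial laws.

**The support condition.** Let $X_0=\nu$, $S_t=\operatorname{supp}\lambda^\nu_t$ and $z(t)=\mathbb E\,X_t(S_t^c)$. The function $z$ is Borel: $x\notin S_t$ exactly when some set in a fixed countable base contains $x$ and is $\lambda^\nu_t$-null.

Fix $t$, and put $\phi_s=P_{t-s}1_{S_t^c}$ and $\psi_s(x,y)=\langle Q(x,y),\phi_s\rangle$. These functions take values in $[0,1]$. They are lower semicontinuous, by the Feller property and the continuity of $Q$.

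By (5), $\langle\lambda^\nu_s,\phi_s\rangle=0$ for all $s\le t$, and $\alpha\langle\lambda^\nu_s\otimes\lambda^\nu_s,\psi_s\rangle=0$ for a.e. $s\le t$. Lower semicontinuity gives $\phi_s=0$ on $S_s$, and $\alpha\psi_s=0$ on $S_s\times S_s$ for a.e. $s$. Applying (3) to the path of mean measures $\mathbb EX_s$, we get
$$z(t)\le\int_0^t\mathbb E\big[\alpha\langle X_s\otimes X_s,\psi_s\rangle+\|\sigma\|_\infty\langle X_s,\phi_s\rangle\big]ds\le(2\alpha+\|\sigma\|_\infty)\int_0^tz(s)\,ds .$$
So $z=0$.

Each closed set $\{\mu:\mu_t(S_t)=1\}$ therefore contains the support of the law of $X$. Hence $X\in\mathcal A_\nu$ almost surely. Since $\mathcal A_\nu$ is closed, $I_\nu$ is good, and (13) applied to $F\cap\mathcal A_\nu$ is the required upper bound.

If $S_t=E$ for all $t>0$, then $\mathcal A_\nu=\{\mu:\mu_0=\nu\}$. For initial values $\nu_\gamma\to\nu$, apply (13) to $F\cap\{d(\mu_0,\nu)\le\delta\}$. Let $\delta\to0$, using compactness of the sublevel sets of $J$.

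**Lower bound.** Assume $X_0^\gamma\to\nu$ in probability. By Theorem 2, it suffices to prove
$$\liminf_{\gamma\to0}\gamma\log\mathbb P(X^\gamma\in O)\ge-J(\rho)$$
when $\rho$ solves (1) from $\nu$ with a continuous control $u$, and $O$ is an open set containing $\rho$.

For a finite sum $\varphi(t,m,x)=\sum_i\xi_i(t,m)f_i(x)$, with continuous $\xi_i$ and $f_i\in D(A)$, set $W^\varphi=\sum_i\int\xi_i(s,X_s)\,dM_s(f_i)$. Then
$$[W^\varphi,W^{\varphi'}]_t=\gamma\int_0^t\operatorname{Cov}_{X_s}\big(\varphi(s,X_s,\cdot),\varphi'(s,X_s,\cdot)\big)ds.$$
By uniform approximation and the $L^2$ isometry, the definition and this identity extend to all $\varphi\in C([0,T]\times\mathcal P\times E)$.

Take $W=W^\varphi$ with $\varphi(t,m,\cdot)=u_t-\sigma(m)$. Then $[W]_T=2\gamma\,\Gamma(X)$, where
$$\Gamma(\mu)=\frac12\int_0^T\operatorname{Var}_{\mu_t}\big(u_t-\sigma(\mu_t)\big)dt.$$
The function $\Gamma$ is bounded and continuous, and $\Gamma(\rho)=J(\rho)$. By Novikov's criterion,
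$$d\tilde{\mathbb P}=\exp\big((W_T-\Gamma(X))/\gamma\big)\,d\mathbb P$$
defines a probability measure. The law of $X_0$ is unchanged.

By Girsanov's theorem, under $\tilde{\mathbb P}$ the process $\langle X,f\rangle$ has drift $B_f(X_t)+\operatorname{Cov}_{X_t}(u_t,f)$ and the same quadratic variation as before. The laws of $X^\gamma$ under $\tilde{\mathbb P}$ are tight, by the first step. Their limit points are carried by solutions of (4) from $\nu$, with $\varepsilon=0$ and control $u$. By Lemma 1, $X^\gamma\to\rho$ in $\tilde{\mathbb P}$-probability.

Also, $\tilde W=W-[W]/\gamma$ is a $\tilde{\mathbb P}$-martingale with $\tilde{\mathbb E}\tilde W_T^2=O(\gamma)$, and $d\mathbb P/d\tilde{\mathbb P}=\exp(-(\tilde W_T+\Gamma(X))/\gamma)$. So for every $\delta>0$,
$$\mathbb P(X\in O)\ge e^{-(J(\rho)+2\delta)/\gamma}\ \tilde{\mathbb P}\big(X\in O,\ \Gamma(X)<J(\rho)+\delta,\ \tilde W_T<\delta\big).$$
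The last probability tends to one. ∎

## 6. Proof of Theorem 3

**Preliminaries.** An orbit starts from every $\nu$. To see this, solve (4) with $\varepsilon=0$ and the delayed control $u_t=\sigma(\rho_{(t-1/j)^+})$ step by step, and take a limit point using Lemma 2(1).

The stationary process stays in $\mathcal P_\pi$. This is trivial in cases (b) and (c). In case (a), the mean $\mathbb EX_t=(\mathbb EX_0)P_t$ is constant in $t$ and therefore equals $\pi$.

By tightness and (13), every limit law of $X^\gamma$ on $C([0,\infty),\mathcal P)$ is stationary and carried by orbits. All orbits converge to $\pi$. Hence $\Pi_\gamma\to\delta_\pi$, and the constant path $\pi$ is an orbit.

Lemma 4, with $w=\lambda^\pi$ and $\zeta\equiv\pi$, now gives $\pi\ll\lambda^\pi_t$. So every $\mathcal P_\pi$-valued path starting at $\pi$ belongs to $\mathcal A_\pi$.

**Upper bound.** Let $F\subset\mathcal P$ be closed, and put
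$$v_T=\inf\{J_{[-T,0]}(\mu):\ \mu\in C([-T,0],\mathcal P_\pi),\ \mu_0\in F\}.$$
By stationarity and (13), $\limsup\gamma\log\Pi_\gamma(F)\le-\sup_Tv_T$. If this supremum is finite, choose minimizers for $T=1,2,\dots$. Lemma 3 and a diagonal argument give a $\mathcal P_\pi$-valued path on $(-\infty,0]$ that ends in $F$ and costs at most $\sup_Tv_T$. Hence $\sup_Tv_T\ge\inf_FV$. The same compactness argument shows that $V$ has compact sublevel sets.

**Reduction of the lower bound.** Fix $\mu\in C((-\infty,0],\mathcal P_\pi)$ of finite cost, with control $g$, and let $h=g-\sigma(\mu)$. We prove the following.

> **Claim.** For each $\delta>0$ there are $t_0\le0$ and a $\mathcal P_\pi$-valued path, on a bounded interval, from $\pi$ to $\mu_{t_0}$ with cost at most $\delta$.

Following that path by $\mu|_{[t_0,0]}$ gives an element of $\mathcal A_\pi$ ending at $\mu_0$. Since $X_0^\gamma\to\pi$ in probability, Theorem 1 then gives
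$$\liminf_{\gamma\to0}\gamma\log\Pi_\gamma(O)\ge-J_{(-\infty,0]}(\mu)-\delta$$
for every open $O\ni\mu_0$. So the Claim implies the lower bound.

In cases (b) and (c), we first note that
$$\mu_t\to\pi\quad\text{as }t\to-\infty.\tag{14}$$
Indeed, on each bounded interval the cost of the shifted path $\mu_{t+\cdot}$ tends to zero. By Lemma 3, the shifts have locally uniform limit points, and these are zero-cost paths on $\mathbb R$. Uniform attraction forces any such path to be constantly $\pi$.

**The Claim in cases (a) and (b).** Let $\omega(t_0)$ be the supremum of $\|\sigma(m)-\sigma(m')\|_\infty$ over $m,m'$ in the convex hull of $\{\pi\}\cup\{\mu_t:t\le t_0\}$. In case (a), $\omega=0$. In case (b), (14) gives $\omega(t_0)\to0$ as $t_0\to-\infty$.

On $[t_0-L,t_0]$ put $\beta_t=\chi((t-t_0+L)/L)$ and $\rho_t=\beta_t\mu_t+(1-\beta_t)\pi$. Since $\alpha=0$,
$$\dot\rho=A^*\rho+\sigma(\rho)\rho+h_1\,\beta\mu+h_2\,(1-\beta)\pi,$$
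where
$$h_1=h+\sigma(\mu)-\sigma(\rho)+\frac{\dot\beta}{\beta},\qquad h_2=\sigma(\pi)-\sigma(\rho)-\frac{\dot\beta}{1-\beta}.$$
The density of $h_1\beta\mu+h_2(1-\beta)\pi$ with respect to $\rho$ is a pointwise convex combination of $h_1$ and $h_2$. Hence, by (2),
$$2J(\rho)\le\int_{t_0-L}^{t_0}\big[\beta\langle\mu,h_1^2\rangle+(1-\beta)\langle\pi,h_2^2\rangle\big]dt\le3\Big[2J_{(-\infty,t_0]}(\mu)+L\,\omega(t_0)^2+\frac{12}L\Big].$$
Choose $L$ large, and then $t_0$ sufficiently negative.

**The Claim in case (c).** We first upgrade (14) to total variation. Fix $L$, and let $\rho$ be a zero-cost path on $[t-L,t]$ starting from $\mu_{t-L}$.

As $t\to-\infty$, these paths, shifted to $[0,L]$, converge to the constant path $\pi$. Indeed, any limit point is a zero-cost path starting at $\pi$. It can be preceded by an arbitrarily long stay at $\pi$, so uniform attraction forces it to be constant. Together with (14), this gives $\sup_{t-L\le s\le t}\|\sigma(\rho_s)-\sigma(\mu_s)\|_\infty\to0$.

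Let $H_s=H(\rho_s,\mu_s)$. Lemma 5, (7) and Young's inequality give
$$H_s\le\int_{t-L}^s\Big[(\alpha+\|\sigma\|_\infty+1)H_r+\|\sigma(\rho_r)-\sigma(\mu_r)\|_\infty^2+\langle\mu_r,h_r^2\rangle\Big]dr .$$
By Gronwall's lemma, $H_t\to0$ as $t\to-\infty$. Thus $\limsup_{t\to-\infty}\|\mu_t-\pi\|$ is at most the supremum of $\|\rho_L-\pi\|$ over orbits. Letting $L\to\infty$, we conclude that
$$H(\pi,\mu_t)\to0\quad\text{as }t\to-\infty.\tag{15}$$

Now let $\hat\mu_t=\mu_{t_0-1+t}$ for $0\le t\le1$. For $\tau\in(0,1)$, apply Proposition 6(i) to $\hat\mu$ with
$$T=1,\qquad\nu=\pi,\qquad\varepsilon'=\delta=\tau^3,\qquad k_t=\frac4{1-t+\tau}.$$
With $H_0=H(\pi,\hat\mu_0)$, the resulting pair $(\rho^\tau,u^\tau)$ satisfies
$$H_t\le C\big[H_0(1-t+\tau)^2+2\tau^3\big],\qquad k_t^2H_t\le16C(H_0+2\tau).$$
By (9), the energies stay bounded as $\tau\to0$. By Lemma 2(1), a subsequence of $\rho^\tau$ converges to a path $\hat\rho$. It runs from $\pi$ to $\mu_{t_0}$ and satisfies $\sup_td(\hat\rho_t,\hat\mu_t)\le2\sqrt{CH_0}$.

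For every $\varphi\in\mathcal D$, equation (4) gives
$$\ell_{\rho^\tau}(\varphi)-\frac12\int_0^1\operatorname{Var}_{\rho^\tau_t}(\varphi_t)\,dt\le\mathcal E(\rho^\tau,u^\tau)+2\tau^3\|\varphi\|_\infty.$$
Let $\tau\to0$ and take the supremum over $\varphi$. By Lemma 3 and (9),
$$\sqrt{2\mathcal E(\hat\rho)}\le\sqrt{2\mathcal E(\hat\mu)}+4\sqrt{CH_0}.$$

Finally let $t_0\to-\infty$. Then $J(\hat\mu)\to0$, so $\mathcal E(\hat\mu)$ and $C$ stay bounded. By (15), $H_0\to0$. Both $\hat\rho$ and $\hat\mu$ therefore converge to the constant path $\pi$, and $\mathcal E(\hat\rho)\le\mathcal E(\hat\mu)+o(1)$. The continuity of $J-\mathcal E$ in Lemma 3 yields
$$J(\hat\rho)\le J(\hat\mu)+o(1)\longrightarrow0.$$
This proves the Claim and the theorem. ∎

## References

1. D. A. Dawson, Geostochastic calculus, *Canad. J. Statist.* 6 (1978), 143–168.
2. D. A. Dawson and S. Feng, Large deviations for the Fleming–Viot process with neutral mutation and selection, *Stochastic Process. Appl.* 77 (1998), 207–232.
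3. D. A. Dawson and S. Feng, Large deviations for the Fleming–Viot process with neutral mutation and selection, II, *Stochastic Process. Appl.* 92 (2001), 131–162.
4. D. A. Dawson and J. Gärtner, Large deviations from the McKean–Vlasov limit for weakly interacting diffusions, *Stochastics* 20 (1987), 247–308.
5. S. N. Ethier and T. G. Kurtz, Fleming–Viot processes in population genetics, *SIAM J. Control Optim.* 31 (1993), 345–386.
6. P. Fatheddin and J. Xiong, Large deviation principle for some measure-valued processes, *Stochastic Process. Appl.* 125 (2015); arXiv:1204.3501.
7. S. Feng and J. Xiong, Large deviations and quasi-potential of a Fleming–Viot process, *Electron. Commun. Probab.* 7 (2002), 13–25.
8. K. Fleischmann, J. Gärtner and I. Kaj, A Schilder type theorem for super-Brownian motion, *Canad. J. Math.* 48 (1996).
9. Z. Li, T. Shiga and L. Yao, A reversibility problem for Fleming–Viot processes, *Electron. Commun. Probab.* 4 (1999).
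10. A. Schied, Geometric aspects of Fleming–Viot and Dawson–Watanabe processes, *Ann. Probab.* 25 (1997).
11. K.-N. Xiang, An explicit Schilder-type theorem for super-Brownian motions, *Comm. Pure Appl. Math.* 63 (2010).
12. K.-N. Xiang and T.-S. Zhang, Small time asymptotics for Fleming–Viot processes, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 8 (2005).
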